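\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\Lh}{L^{\mathrm{K}}_{\mathrm{h}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Glo}{(\textbf{Glo})}
\newcommand{\Hom}{(\textbf{Hom})}
\newcommand{\Loc}{(\textbf{Loc})}

\title{Local Distance Distributions Determine Generic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
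\maketitle

\begin{abstract}
The local distance distribution of a metric measure space records the measures of the balls around each of its points. Comparing these distributions gives a tractable lower bound for the Gromov-Wasserstein distance, and M\'emoli and Needham asked when this bound separates nonisomorphic spaces. We show that it separates a generic closed Riemannian manifold of any dimension $n\geq 2$ from every other closed Riemannian manifold, and a generic closed submanifold of $\R^m$ from every other one. The generic set is open, its complement has infinite codimension, and finitely many Taylor coefficients of the volumes of small balls suffice. On smoothly compact families, the Gromov-Wasserstein distance to a generic manifold is at most a constant times the lower bound raised to any power less than one. These results follow from a universal formula expressing the metric as a rational function of the volume coefficients and their partial derivatives. Genericity is necessary: in every dimension $n\geq5$ we construct closed Riemannian manifolds with equal local distance distributions and different homology. We also disprove the conjecture of M\'emoli and Needham that the global distance distribution of a metric graph determines its homotopy type.
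\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A shape or a data set is often modeled as a \emph{metric measure space} (mm-space), a compact metric space $(X,d_X)$ with a fully supported probability measure $\mu_X$. The Gromov-Wasserstein distances \cite{Me,St} are metrics on the isomorphism classes of such spaces, but evaluating them means solving a nonconvex quadratic program. In practice one often compares simpler invariants. The \emph{local} and \emph{global distance distributions} of $\mX=(X,d_X,\mu_X)$ are
\[
h_\mX(x,r)=\mu_X\{y\mid d_X(x,y)\leq r\},\qquad H_\mX(r)=\int_X h_\mX(x,r)\,\mu_X(dx).
\]
Matching the functions $h_\mX(x,\cdot)$ with the functions $h_\mY(y,\cdot)$ is a linear transport problem. Its value $\Lh(\mX,\mY)$ is a lower bound for the Gromov-Wasserstein distance, known as the third lower bound.

M\'emoli and Needham \cite{MN} set up a program for measuring what is lost in this simplification within a given class of spaces. We consider three problems in this program, and keep their labels for global injectivity \Glo, local injectivity \Loc\ and homotopy type characterization \Hom.
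\begin{enumerate}
\item If two Riemannian manifolds, or two submanifolds of Euclidean space, satisfy $\Lh(\mX,\mY)=0$, must they be isometric?
\item If $\Lh(\mX,\mY)$ is small, how small is the Gromov-Wasserstein distance?
\item Do distance distributions determine the homotopy type of a manifold or of a metric graph?
\end{enumerate}

For small radii, the first problem goes back to Gray and Vanhecke \cite{GV}, who asked how much of a Riemannian metric is determined by the volumes of small geodesic balls. Work on that question has concentrated on recognizing model spaces, such as space forms, under restrictions on dimension or curvature \cite{GV,St,Pa}. For spaces without symmetry, the model result is the theorem of Boutin and Kemper \cite{BK} that a generic Euclidean point cloud is determined by its distances. There are also generic uniqueness results for polygonal domains \cite{OH}, and robustness results for matching point clouds by local distributions \cite{HK}. In the smooth setting, \cite{MN} treats plane curves and pairs of generic metrics on a surface, in both cases with a smooth identification of the two spaces given in advance (see Remark \ref{rmk:surfaces}). An analogous problem, with the local Weyl counting function in place of the volume function, is studied in \cite{WWX}. We know of no earlier result which determines a generic manifold of dimension three or more from its local distance distribution.

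We answer the first two problems for generic manifolds of every dimension and codimension. Only one of the two spaces needs to be generic, and no identification between them is assumed. We then show that the first problem has a negative answer without genericity, and that the third has a negative answer for both manifolds and graphs.

\subsection{Overview of Main Results}

\paragraph{Section \ref{sec:prelim}.} We fix notation and introduce the \emph{volume coefficients} $u_1,u_2,\dots$. Up to constants, these are the Taylor coefficients at $r=0$ of the volume of a ball of radius $r$, viewed as functions of its center. All manifolds are smooth, closed and connected. They carry normalized volume, together with geodesic distance if they are Riemannian and Euclidean distance if they are embedded.

\paragraph{Section \ref{sec:reconstruction}.} This section contains the local result on which the positive theorems rest.

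\begin{theorem*}[Theorem \ref{thm:reconstruction}]
For each $n\geq2$ there are polynomials $P$ and $Q_{ij}$ in finitely many partial derivatives $\partial^\alpha u_k$ such that $P\,g_{ij}=Q_{ij}$ for every $n$-dimensional Riemannian metric in every chart, and such that $P$ is not zero for all metrics. A similar formula holds for submanifolds of $\R^m$.
\end{theorem*}

The proof does not require explicit expressions for the $u_k$. It uses the behavior of their linearizations as $k\to\infty$: each homogeneous term of the symbol is $|\xi|_g^{2k}$ times a rational function of $k$. If two generic metrics had the same volume coefficients, their linearizations would be related by differential operators independent of $k$. Such operators cannot change the base $|\xi|_g^2$ of the exponential.

\paragraph{Section \ref{sec:generic}.} Here we pass from the local formula to global statements. We define an open class of metrics and embeddings, called \emph{regular}.

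\begin{theorem*}[Theorems \ref{thm:injectivity} and \ref{thm:generic}]
On any manifold of dimension $n\geq2$, the regular metrics are open and dense in the $C^\infty$ topology, and a generic family with finitely many parameters consists entirely of regular metrics. If $\mX$ is regular and $\mY$ is any Riemannian manifold with $\Lh(\mX,\mY)=0$, then $\mY$ is isometric to $\mX$ \Glo. The same holds, up to rigid motion, for submanifolds of $\R^m$ of any dimension $1\leq n<m$.
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:stability}]
Let $\mX$ be regular and let $\mY$ range over a $C^\infty$-compact family. For each $\gamma\in(0,1)$ there is a constant $C$ such that, for all $p\geq1$,
\[
\Lh(\mX,\mY)\leq d_{\mathrm{GW},p}(\mX,\mY)\leq d_{\mathrm{GM},p}(\mX,\mY)\leq C\,\Lh(\mX,\mY)^\gamma .
\]
\end{theorem*}

Here $d_{\mathrm{GW},p}$ and $d_{\mathrm{GM},p}$ are the Gromov-Wasserstein and Gromov-Monge distances.

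\paragraph{Section \ref{sec:counterexamples}.} Explicit examples show what can happen at exceptional spaces. The second result below disproves the conjecture made in \cite[Section 4.1]{MN}.

\begin{theorem*}[Theorem \ref{thm:bundles}]
For every $n\geq5$ there are $n$-dimensional Riemannian manifolds with $\Lh(\mX,\mY)=0$ which are not homotopy equivalent \Glo, \Hom.
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:graphs}]
There are metric graphs with the same global distance distribution whose first Betti numbers are $5$ and $6$ \Hom.
\end{theorem*}

\paragraph{Section \ref{sec:discussion}.} We summarize the results and list some problems which remain open.

\section{Distance Distributions and Volume Coefficients}\label{sec:prelim}

\subsection{Preliminaries}

\subsubsection*{Distances Between Metric Measure Spaces}

For mm-spaces $\mX$ and $\mY$, put
\[
c_{\mX,\mY}(x,y)=\int_0^\infty|h_\mX(x,r)-h_\mY(y,r)|\,dr,\qquad
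\Lh(\mX,\mY)=\inf_\mu\int_{X\times Y}c_{\mX,\mY}\,d\mu ,
\]
where $\mu$ runs over the couplings of $\mu_X$ and $\mu_Y$. The cost is continuous, so the infimum is attained. The distance $d_{\mathrm{GW},p}(\mX,\mY)$ is the infimum over couplings of the $L^p(\mu\otimes\mu)$ norm of $d_X(x,x')-d_Y(y,y')$. Allowing only couplings induced by measure-preserving maps $X\to Y$ gives $d_{\mathrm{GM},p}(\mX,\mY)$. By \cite[Section 2]{MN} and Jensen's inequality, $\Lh$ is a pseudometric and
\begin{equation}\label{eqn:chain}
\Lh\leq d_{\mathrm{GW},1}\leq d_{\mathrm{GW},p}\leq d_{\mathrm{GM},p}.
\end{equation}
The support of a coupling projects onto both factors. Therefore
\begin{equation}\label{eqn:sets}
\Lh(\mX,\mY)=0\quad\Longrightarrow\quad\{h_\mX(x,\cdot)\mid x\in X\}=\{h_\mY(y,\cdot)\mid y\in Y\}.
\end{equation}

\subsubsection*{Two Categories of Manifolds}

We treat two cases in parallel. A \emph{structure} $\sigma$ on an $n$-manifold $M$ is
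\begin{itemize}
\item[] (Riem) a smooth Riemannian metric $g$, where $n\geq2$, with its geodesic distance $d$; or
\item[] (Emb) a smooth embedding $\iota:M\to\R^m$, where $1\leq n<m$, with $d(x,y)=|\iota(x)-\iota(y)|$.
\end{itemize}
In the second case $g$ denotes the induced metric. In both cases the measure is $\vol_g/\Vol(M)$, and $\rho=d^2$ is smooth near the diagonal. Structures are only compared within one case, and $m$ is fixed.

\subsection{Volume Coefficients}

The Morse lemma with parameters gives maps $\Phi_x$ from a neighborhood of $0\in T_xM$ to $M$, smooth in $x$, with $\Phi_x(0)=x$, $d\Phi_x(0)=\mathrm{id}$ and $\rho(x,\Phi_x(v))=|v|_g^2$. In case (Riem) we take $\Phi_x=\exp_x$. Write $\Phi_x^*\vol_g=\theta(x,v)\,dv$. For some $r_0>0$, the function
\[
h_\mX(x,r)=\frac{r^n}{\Vol(M)}\int_{|v|\leq1}\theta(x,rv)\,dv
\]
is then smooth on $M\times[0,r_0]$. One $r_0$ works for all nearby structures, and this function depends continuously on $\sigma$ in the $C^\infty$ topologies.

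The \emph{volume coefficients} are $u_k(x)=\Delta_v^k\theta(x,0)$, where $\Delta_v$ is the Euclidean Laplacian of $T_xM$. By Pizzetti's mean value formula, the Taylor series at $r=0$ is
\begin{equation}\label{eqn:taylor}
h_\mX(x,r)\sim\frac{\omega_nr^n}{\Vol(M)}\Big(1+\sum_{k\geq1}\frac{u_k(x)\,r^{2k}}{2^k\,k!\,(n+2)(n+4)\cdots(n+2k)}\Big),
\end{equation}
where $\omega_n$ is the volume of the Euclidean unit ball. The first terms are computed in \cite{GV,KP}; in case (Riem), $-3u_1$ is the scalar curvature. Equivalently,
\begin{equation}\label{eqn:gauss}
\mathcal{F}(x,t):=(4\pi t)^{-n/2}\int e^{-\rho(x,y)/4t}\,\vol_g(dy)\sim\sum_{k\geq0}u_k(x)\frac{t^k}{k!}\qquad(t\downarrow0).
\end{equation}
In such integrals we leave implicit a cutoff equal to one near $y=x$, and we ignore exponentially small terms. Substituting $y=\Phi_x(\sqrt t\,v)$ shows that the expansion can be differentiated in $x$ and in any smooth parameter of $\sigma$.

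\subsubsection*{Differential Polynomials}

In a chart, a structure is a tuple of functions $\sigma^1,\dots,\sigma^\ell$: the $g_{ij}$ with $i\leq j$, or the components of $\iota$. Treat their partial derivatives $\sigma^a_\alpha$ as independent variables and set
\[
\mA=\R[\sigma^a_\alpha][1/\det g].
\]
This is an integral domain with commuting derivations $\partial_1,\dots,\partial_n$. We write $K$ for its fraction field, and $f(\sigma)$ for the function obtained by evaluating $f\in\mA$ on a structure in a chart. The quantities
\[
\rho_{\alpha\beta}=\partial_x^\alpha\partial_y^\beta\rho(x,y)\big|_{y=x}
\]
are given by elements of $\mA$. This is clear in case (Emb), and follows from the geodesic equation in case (Riem). Define formal series $\psi,w\in\mA[[z]]$, with $\psi$ of order at least three, by
\[
\rho(x,x+z)\sim g_{ij}z^iz^j+\psi(z),\qquad \big(\det g(x+z)/\det g(x)\big)^{1/2}\sim w(z).
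\]

\subsubsection*{Laplace's Method}

Let $q(\xi)=g^{ij}\xi_i\xi_j$. For $l\geq0$, give the monomial $z^\alpha t^{-l}$ the \emph{weight} $|\alpha|-2l$. A series $f=\sum f_{\alpha l}z^\alpha t^{-l}$ is \emph{admissible} if, for every $j$, it has finitely many terms of weight at most $j$. For example, $e^{-\psi/4t}b$ is admissible if $b$ is a polynomial in $1/t$ whose coefficients are power series in $z$. Define a sequence $\Gamma[f]=(\Gamma_k[f])_{k\geq0}$ of polynomials in $\xi$ by
\begin{equation}\label{eqn:Gamma}
\Gamma_k[f]=\sum_{\alpha,l}f_{\alpha l}\,\frac{k!}{(k+l)!}\,\partial_\xi^\alpha q^{k+l}.
\end{equation}
This is the coefficient of $t^k/k!$ in $\sum f_{\alpha l}t^{-l}\partial_\xi^\alpha e^{tq}$. A term of weight $j$ contributes a homogeneous polynomial of degree $2k-j$, so the sum is finite.

The Gaussian probability measure proportional to $e^{-g_{ij}z^iz^j/4t}dz$ has moment generating function $e^{tq(\xi)}$. Laplace's method therefore takes the following form. If $\eta$ is a smooth function and $b$ is a polynomial in $1/t$ with smooth coefficients, then the coefficient of $t^k/k!$ in the expansion of
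\begin{equation}\label{eqn:laplace}
(4\pi t)^{-n/2}\int e^{-\rho(x,y)/4t}\,b\,\eta\;\vol_g(dy)\qquad\text{is}\qquad\big(\Gamma_k[e^{-\psi/4t}w\,b](\partial)\,\eta\big)(x).
\end{equation}
On the right, $b$ stands for its Taylor series in $z=y-x$. Taking $b=\eta=1$ shows that $u_k\in\mA$.

\section{Reconstruction from Volume Coefficients}\label{sec:reconstruction}

Let $\mU_N\subset\mA$ be the $\R$-algebra generated by all $\partial^\alpha u_k$ with $k\leq N$.

\begin{theorem}[Reconstruction Formula]\label{thm:reconstruction}
There are an integer $N_0$ and a nonzero element $P\in\mU_{N_0}$, depending only on $n$ in case (Riem) and on $n,m$ in case (Emb), such that
\[
\rho_{\alpha\beta}\in\mU_{N_0}[1/P]\qquad\text{for all }\alpha,\beta.
\]
In particular, $g_{ij}\in\mU_{N_0}[1/P]$. In case (Emb), one can choose $P$ so that the vectors $\partial^\alpha\iota$, $\alpha\neq0$, span $\R^m$ at each point where $P(\sigma)$ does not vanish to infinite order.
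\end{theorem}

The proof uses three lemmas, for which we need some notation. Let $E\supset\R$ be a \emph{differential field}, by which we mean a field with $n$ commuting $\R$-linear derivations. Let $\mD=E[\partial_1,\dots,\partial_n]$ be its ring of differential operators. We identify $\sum f_\alpha\partial^\alpha$ with its symbol $\sum f_\alpha\xi^\alpha$. For a sequence $A=(A_k)_{k\geq0}$ in $\mD$ and an operator $S\in\mD$, we write $AS$ for the sequence of compositions $A_kS$. The sequences of interest are the linearizations of the volume coefficients:
\[
A^a=(A^a_k)_{k\geq0},\qquad A_k^a=\sum_\alpha\frac{\partial u_k}{\partial\sigma^a_\alpha}\,\partial^\alpha\qquad(a=1,\dots,\ell).
\]

\begin{lemma}\label{lem:relation}
Let $E$ be a differential field containing $K$, and let $f\mapsto f'$ be a second differential embedding of $K$ in $E$ over $\R$, with $u_k'=u_k$ for all $k$. For each $a$ there are $S,S_1,\dots,S_\ell\in\mD$ with $S\neq0$ and
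\begin{equation}\label{eqn:relation}
A^aS=(A^1)'S_1+\dots+(A^\ell)'S_\ell .
\end{equation}
\end{lemma}

Let $q$ be a nondegenerate quadratic form over $E$. We say that a sequence $A$ has \emph{type $q$} if $\operatorname{ord}A_k-2k$ is bounded above and, for each integer $j$, there is a rational function $R_j\in E(\xi,\kappa)$ such that the homogeneous part of $A_k$ of degree $2k-j$ equals
\[
q(\xi)^k\,R_j(\xi,k)\qquad\text{for all sufficiently large }k.
\]
The threshold for $k$ may depend on $j$. The sequence is \emph{negligible} if every $R_j$ is zero, a condition which does not involve $q$. Sequences of bounded order are negligible. If $A$ is not negligible and $j$ is least with $R_j\neq0$, then $A_k$ has order exactly $2k-j$ for large $k$.

\begin{lemma}\label{lem:type}
Define $\Gamma$ over $E$ by \eqref{eqn:Gamma}.
\begin{enumerate}
\item The sequences of type $q$ form a right $\mD$-module. If such a sequence $A$ is not negligible and $S\neq0$, then $AS$ is not negligible.
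\item A sequence which is not negligible has at most one type.
\item If $f$ is admissible, then $\Gamma[f]$ has type $q$, and it is negligible only if $f=0$.
\item For fixed $\psi\in E[[z]]$ of order at least three, the sequences $\Gamma[e^{-\psi/4t}b]$ with $b\in E[[z]][1/t]$ form a right $\mD$-module.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:linearization}
Each $A^a$ has type $q=g^{ij}\xi_i\xi_j$, and at least one of them is not negligible. In case (Emb), $A^a$ is the sum of a sequence of bounded order and a sequence $\Gamma[e^{-\psi/4t}b_a]$ with $b_a\in\mA[[z]][1/t]$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:reconstruction}]
Let $K_0\subset K$ be the field generated over $\R$ by all $\partial^\alpha u_k$.

\smallskip\noindent\textbf{Step 1: every $\rho_{\alpha\beta}$ lies in $K_0$.} Since $\partial_i\rho_{\alpha\beta}=\rho_{\alpha+e_i,\beta}+\rho_{\alpha,\beta+e_i}$, it suffices to treat $I=\rho_{0\beta}$. Suppose that $I\notin K_0$. Then $I\otimes1-1\otimes I$ is a nonzero element of the differential ring $K\otimes_{K_0}K$. This ring is reduced because the characteristic is zero, so the element lies outside some minimal prime $\mathfrak p$. The ideal $\mathfrak p$ is stable under the derivations. Indeed, if $f\in\mathfrak p$ then $f\tilde f=0$ for some $\tilde f\notin\mathfrak p$, and differentiating gives $\tilde f^2\partial_if=0$. Let $E$ be the fraction field of the quotient by $\mathfrak p$. The two tensor factors give embeddings of $K$ as in Lemma \ref{lem:relation}, with $I\neq I'$.

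Choose $a$ so that $A^a$ is not negligible, and consider \eqref{eqn:relation}. By Lemmas \ref{lem:linearization} and \ref{lem:type}(1), the left side has type $q$ and is not negligible, while the right side has type $q'$. Lemma \ref{lem:type}(2) gives $q=q'$, that is, $g_{ij}=g_{ij}'$. In case (Riem) the two embeddings then coincide, a contradiction.

In case (Emb) the two embeddings now define the same map $\Gamma$. By Lemma \ref{lem:type}(4), the two sides of \eqref{eqn:relation} are $\Gamma[e^{-\psi/4t}b]$ and $\Gamma[e^{-\psi'/4t}\tilde b]$ up to sequences of bounded order, where $b,\tilde b\in E[[z]][1/t]$ and $b\neq0$. Put $s=1/t$ and $\chi=(\psi'-\psi)/4$. Lemma \ref{lem:type}(3) gives $e^{s\chi}b=\tilde b$. Differentiating in $s$, we obtain
\[
\chi\,b\,\tilde b=b\,\partial_s\tilde b-\tilde b\,\partial_sb .
\]
This is an identity of polynomials in $s$ over the integral domain $E[[z]]$, and the right side has lower degree than $b\tilde b$. Hence $\chi=0$. The two Taylor series of $\rho$ therefore agree, which contradicts $I\neq I'$.

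\smallskip\noindent\textbf{Step 2: a common denominator.} In case (Riem), let $G=(g_{ij})$. By Step 1 there are $N_0$ and $0\neq P_0\in\mU_{N_0}$ such that $P_0G$ has entries in $\mU_{N_0}$. Put $P=P_0\det(P_0G)$. The differential ring $\mU_{N_0}[1/P]$ contains the $g_{ij}$ and $1/\det g$, so it contains $\mA$.

In case (Emb), we have $\rho_{\alpha\beta}=-2\langle\partial^\alpha\iota,\partial^\beta\iota\rangle$ for $\alpha,\beta\neq0$, and the remaining $\rho_{\alpha\beta}$ are linear combinations of these inner products. Let $F$ be the square matrix whose columns are $m$ distinct derivatives of $\iota$ of positive order, including all those of order one, and let $G=F^TF$. Choose $0\neq P_0\in\mU_{N_0}$ so that $P_0G$ and all $P_0F^T\partial_iF$ have entries in $\mU_{N_0}$. Put
\[
P=P_0\det(P_0G)=P_0^{m+1}(\det F)^2\neq0.
\]
Since $\partial_iF=F\,(G^{-1}F^T\partial_iF)$, induction shows that each $\partial^\alpha\iota$ with $\alpha\neq0$ is $F$ times a vector with entries in $\mU_{N_0}[1/P]$. All the inner products thus lie in this ring. Finally, if the derivatives of $\iota$ at a point do not span $\R^m$, then $\det F$ and $P(\sigma)$ vanish there to infinite order.
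\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:relation}}

We use Johnson's observation \cite{Jo} that the space $\Omega_{E/\R}$ of K\"ahler differentials is a left $\mD$-module, with $\partial_i(f\,d\tilde f)=(\partial_if)\,d\tilde f+f\,d(\partial_i\tilde f)$. The chain rule gives
\[
\sum_aA_k^a\,d\sigma^a=du_k=du_k'=\sum_a(A_k^a)'\,d(\sigma^a)'.
\]
The elements $\sigma^a_\alpha$ of $E$ are algebraically independent over $\R$, so their differentials are linearly independent over $E$. In other words, $d\sigma^1,\dots,d\sigma^\ell$ are independent over $\mD$. For every finitely supported sequence $(C_k)$ in $\mD$, it follows that
\begin{equation}\label{eqn:syzygy}
\sum_kC_k(A_k^a)'=0\ \text{ for all }a\quad\Longrightarrow\quad\sum_kC_kA_k^a=0\ \text{ for all }a.
\end{equation}

The associated graded ring of $\mD$ is $E[\xi]$, so $\mD$ is a left and right Noetherian domain. It therefore has a skew field of fractions $\mathcal Q$, in which any finite set has both a common left denominator and a common right denominator \cite[Chapter 2]{MR}. Clearing left denominators extends \eqref{eqn:syzygy} to $C_k\in\mathcal Q$.

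Let $W$ be the right $\mathcal Q$-vector space spanned by the $2\ell$ sequences $A^a$ and $(A^a)'$. The functionals $A\mapsto\sum_kC_kA_k$ separate the points of $W$. Since $W$ is finite dimensional, they make up its whole dual. By \eqref{eqn:syzygy}, every functional which kills $(A^1)',\dots,(A^\ell)'$ also kills $A^a$. Hence $A^a$ is a right linear combination of these sequences, and clearing right denominators gives \eqref{eqn:relation}. \qed

\subsubsection*{Proof of Lemma \ref{lem:type}}

Composition on the right with $\partial_i$ multiplies a symbol by $\xi_i$. Composition on the right with $\lambda\in E$ applies $\hat\lambda(\partial_\xi)$ to it, where $\hat\lambda(z)=\sum_\alpha(\partial^\alpha\lambda)z^\alpha/\alpha!$.

(1) We have $\partial_{\xi_i}(q^kR)=q^k(kR\,\partial_{\xi_i}q/q+\partial_{\xi_i}R)$. Since $\operatorname{ord}A_k-2k$ is bounded above, only a finite set of terms of $\hat\lambda$, independent of $k$, contributes in degree $2k-j$. Both operations thus preserve type $q$. The second claim holds because orders add under composition.

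(2) Suppose that a sequence which is not negligible has types $q$ and $q'$. Comparing a nonzero homogeneous part gives $(q/q')^k=R(k)$ for large $k$, where $R$ is a nonzero rational function over the field $E(\xi)$. Then $R(\kappa+1)=(q/q')R(\kappa)$ identically. The leading coefficients in $\kappa$ give $q/q'=1$.

(3) The part of $\Gamma_k[f]$ of degree $2k-j$ is $\Gamma_k[f_j]$, where $f_j$ is the finite sum of the terms of weight $j$. It has the required form by \eqref{eqn:Gamma}. Moreover, $f_j(\partial_\xi,t)e^{tq}=p(\xi,t)e^{tq}$, where $p$ is a polynomial in $\xi$, $t$ and $1/t$. The top degree part of $p$ in $\xi$ is obtained from the top degree part of $f_j$ in $z$ by substituting $z^i=2tg^{il}\xi_l$. So $f_j\neq0$ implies $p\neq0$. Since $e^{tq}$ is not rational in $t$, the series $pe^{tq}$ then has infinitely many nonzero coefficients, and $R_j\neq0$.

(4) The definition of $\Gamma$ gives
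\[
\partial_{\xi_i}\Gamma_k[f]=\Gamma_k[z^if],\qquad \xi_i\,\Gamma_k[f]=\Gamma_k\Big[\frac{g_{il}z^l}{2t}f-\partial_{z^i}f\Big].
\]
Composition with $\lambda$ therefore replaces $b$ by $\hat\lambda b$. Composition with $\partial_i$ replaces $b$ by $(2g_{il}z^l+\partial_{z^i}\psi)\,b/4t-\partial_{z^i}b$. \qed

\subsubsection*{Proof of Lemma \ref{lem:linearization}}

By \eqref{eqn:gauss}, the coefficient of $t^k/k!$ in the variation $\delta\mathcal F$ in a direction $\eta$ is $\sum_aA^a_k\eta^a$.

\smallskip\noindent\textbf{Case (Emb).} We have $\delta\rho=2\langle\iota(y)-\iota(x),\eta(y)-\eta(x)\rangle$ and $\delta\vol_g=(\operatorname{div}_M\eta)\vol_g$. Let $\vec H=\Delta_g\iota$ be the mean curvature vector, and let $\nu(x,y)$ be the component of $\iota(y)-\iota(x)$ normal to the submanifold at $y$. Apply the identity $\int\varphi\operatorname{div}_M\eta=-\int\langle\nabla\varphi+\varphi\vec H,\eta\rangle$ with $\varphi=e^{-\rho(x,\cdot)/4t}$. The tangential terms cancel, and
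\begin{equation}\label{eqn:varE}
\delta\mathcal F=-(4\pi t)^{-n/2}\int e^{-\rho/4t}\Big\langle\frac{\nu(x,y)}{2t}+\vec H(y),\,\eta(y)\Big\rangle\vol_g(dy)+\langle V(x,t),\eta(x)\rangle ,
\end{equation}
where $V$ does not depend on $\eta$. The last term contributes operators of order zero. By \eqref{eqn:laplace}, the first term contributes $\Gamma[e^{-\psi/4t}b_a]$, where $(b_a)=-w\,(\nu/2t+\vec H)$.

Write the submanifold as the graph of a map $f$ over its tangent plane at $x$. If $f$ has a nonzero Taylor series, with lowest term $f_p$ of degree $p\geq2$, then $\nu(x,\cdot)$ has lowest term $(1-p)f_p\neq0$. So some $b_a$ is nonzero, and Lemma \ref{lem:type}(3) finishes this case.

\smallskip\noindent\textbf{Case (Riem).} Write $\exp_x(v)=x+e(v)$ in the chart, so that $e(v)=v+O(|v|^2)$. The Taylor coefficients of $e$ and $\theta$ in $v$ lie in $\mA$. The variation of $\rho$ is the integral of $\eta(\dot\gamma,\dot\gamma)$ along the geodesic $\gamma(s)=x+e(sv)$, $0\leq s\leq1$. The variation of the volume is $\frac12(\operatorname{tr}_g\eta)\vol_g$. To compute the symbol, take $\eta(x+z)=e^{\xi\cdot z}\zeta$ for a constant symmetric matrix $\zeta$. Then $\delta\mathcal F$ is the Gaussian average over $v$ of
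\[
\theta(x,v)\Big(\frac12\,g^{ij}(x+e(v))\,\zeta_{ij}\,e^{\xi\cdot e(v)}-\frac1{4t}\int_0^1\zeta\big(De(sv)v,De(sv)v\big)\,e^{\xi\cdot e(sv)}\,ds\Big).
\]
Factor out $e^{\xi\cdot v}$ in the first term and $e^{s\xi\cdot v}$ in the second, and expand the rest in powers of $v$. This gives a series with coefficients in $\mA$, linear in $\zeta$, in the expressions
\[
\xi^\beta v^\alpha e^{\xi\cdot v}\quad(|\alpha|-|\beta|=j),\qquad
t^{-1}\xi^\beta v^\alpha\int_0^1s^pe^{s\xi\cdot v}ds\quad(|\alpha|-|\beta|=j+2).
\]
Since $e(sv)-sv=O(|v|^2)$, each factor of $\xi$ comes with at least two factors of $v$. Hence $j\geq0$, and finitely many terms occur for each $j$. For large $k$, the coefficients of $t^k/k!$ in the averages of these two expressions are
\[
\xi^\beta\partial_\xi^\alpha q^k\qquad\text{and}\qquad\frac{\xi^\beta\,\partial_\xi^\alpha q^{k+1}}{(k+1)(2k+3+p-|\alpha|)} .
\]
Both have degree $2k-j$, and both are $q^k$ times a rational function of $(\xi,k)$. So each $A^a$ has type $q$. The terms with $j=0$ give the principal symbol
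\begin{equation}\label{eqn:principal}
\frac12(\operatorname{tr}_g\zeta)\,q^k-\frac{\zeta_{ij}\,\partial_{\xi_i}\partial_{\xi_j}q^{k+1}}{4(k+1)(2k+1)}
=\frac{k}{2k+1}\,q^{k-1}\big(q\operatorname{tr}_g\zeta-\zeta^{ij}\xi_i\xi_j\big).
\end{equation}
For $\zeta=g(x)$ this is $\frac{k(n-1)}{2k+1}q^k$, which is nonzero because $n\geq2$. \qed

\begin{remark}
Formula \eqref{eqn:principal} says that the linear part of $u_k$ is $-\frac{k}{2k+1}\Delta^{k-1}$ applied to the scalar curvature. Leading terms of this kind are a familiar tool for heat invariants \cite{BGO}. They only see the scalar curvature, and they can cancel in \eqref{eqn:relation}. This is why we keep track of every homogeneous term.
\end{remark}

\section{Characterization Results for Generic Manifolds}\label{sec:generic}

Fix $N_0$ and $P$ as in Theorem \ref{thm:reconstruction}. For $N\geq N_0$, call a structure $\sigma$ on $M$ \emph{$N$-regular} if
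\begin{enumerate}
\item the map $U=(u_1,\dots,u_N):M\to\R^N$ is an embedding, and
\item each $x\in M$ lies in a chart in which $\partial^\alpha P(\sigma)(x)\neq0$ for some $|\alpha|\leq N$.
\end{enumerate}
A structure is \emph{regular} if it is $N$-regular for some $N$. Since $M$ is compact, both conditions are open in the $C^\infty$ topology.

\subsection{Injectivity of the Local Distribution}

\begin{theorem}[Global Injectivity at Regular Manifolds \Glo]\label{thm:injectivity}
Let $\mX$ be given by an $N$-regular structure on an $n$-manifold $M$, and let $\mY$ be given by any structure on any manifold $M'$. Suppose that the functions $h_\mX(x,\cdot)$, $x\in M$, and the functions $h_\mY(y,\cdot)$, $y\in M'$, have the same set of Taylor polynomials of degree $n+2N$ at $r=0$. Then $\mX$ and $\mY$ are isomorphic, by a Riemannian isometry in case (Riem) and by a rigid motion in case (Emb). In particular, this holds if $\Lh(\mX,\mY)=0$.
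\end{theorem}

\begin{proof}
Primes denote objects on $M'$. The leading term of \eqref{eqn:taylor} shows that $M'$ has the same dimension and volume as $M$. The other terms show that $U'(M')=U(M)$. Hence $\phi=U^{-1}\circ U':M'\to M$ is a smooth surjection with $u_k'=u_k\circ\phi$ for $k\leq N$.

Let $W\subset M'$ be the open set where $d\phi$ is invertible. It is nonempty by Sard's theorem. For $y\in W$, take a chart at $\phi(y)$ as in the definition of regularity, and compose it with $\phi$ to get a chart at $y$. In these charts, every element of $\mU_{N_0}$ takes the same values on $\sigma$ and $\sigma'$. By Theorem \ref{thm:reconstruction},
\begin{equation}\label{eqn:same}
\rho_{\alpha\beta}(\sigma')=\rho_{\alpha\beta}(\sigma)\qquad\text{for all }\alpha,\beta
\end{equation}
wherever $P(\sigma)\neq0$. That set is dense near $\phi(y)$, so \eqref{eqn:same} holds on a neighborhood. In particular, $g'=\phi^*g$ on $W$. By continuity this also holds on the closure of $W$, where $d\phi$ must then be invertible. So $W$ is closed, and $W=M'$. Thus $\phi$ is a Riemannian covering. The volumes agree, so it is an isometry. This settles case (Riem).

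In case (Emb), identify $M'$ with $M$ by $\phi$. By \eqref{eqn:same}, the families $(\partial^\alpha\iota)_{\alpha\neq0}$ and $(\partial^\alpha\iota')_{\alpha\neq0}$ have the same inner products at each point $x$, and the first family spans $\R^m$. There is thus a unique orthogonal matrix $O(x)$ with $\partial^\alpha\iota'=O\,\partial^\alpha\iota$ for all $\alpha\neq0$. It is smooth in $x$ and independent of the chart. Differentiating gives $(\partial_iO)\,\partial^\alpha\iota=0$, so $O$ is constant, and then so is $\iota'-O\iota$.

The last assertion follows from \eqref{eqn:sets}.
\end{proof}

\begin{remark}\label{rmk:surfaces}
It is stated in \cite[Section 3.4]{MN} that two metrics on a surface, both generic in the sense of Cartan, coincide if their local distributions agree pointwise. The argument there uses only that the Gauss curvatures $K_g$ agree, and proceeds as though the functions $|dK_g|_g^2$ then agree. That step needs more input, as one sees by pulling $g$ back by a diffeomorphism which preserves $K_g$. Theorem \ref{thm:injectivity} gives the conclusion under a different genericity condition, imposed on one metric only.
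\end{remark}

\subsection{Genericity of Regular Structures}

\begin{theorem}[The Exceptional Set Has Infinite Codimension]\label{thm:generic}
For each $d\geq0$ there is an $N$, depending only on $d$, $n$ and $m$, with the following property. For every $n$-manifold $M$ and compact $d$-manifold $\Lambda$, the smooth families $(\sigma_\lambda)_{\lambda\in\Lambda}$ consisting of $N$-regular structures are open and dense among all smooth families of structures on $M$. In particular, the regular structures are open and dense.
\end{theorem}

For $l\geq1$, let $J^l$ be the space of $l$-jets at $0\in\R^n$ of metrics in case (Riem), or of immersions into $\R^m$ in case (Emb). It is an open semialgebraic subset of a vector space, and for $l'>l$ the space $J^{l'}$ is the product of $J^l$ with a vector space. Taking $l$ large in terms of $N$, define
\begin{align*}
Z^1_N&=\{\sigma\in J^l\mid\partial^\alpha P(\sigma)=0\text{ for }|\alpha|\leq N\},\\
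Z^2_N&=\{(\sigma,\tilde\sigma)\in J^l\times J^l\mid u_k(\sigma)=u_k(\tilde\sigma)\text{ for }k\leq N\},\\
Z^3_N&=\{(\sigma,v)\in J^l\times(\R^n\setminus\{0\})\mid v^i\partial_iu_k(\sigma)=0\text{ for }k\leq N\}.
\end{align*}
These sets are semialgebraic, and their codimensions do not depend on $l$.

\begin{lemma}\label{lem:codim}
The codimensions of $Z^1_N$, $Z^2_N$ and $Z^3_N$ tend to infinity with $N$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Openness follows from the compactness of $\Lambda$. Choose $N\geq N_0$ so that all three codimensions exceed $2(n+d)$. The projection of $Z_N^3$ to $J^l$ then has codimension greater than $n+d$. Fix a finite atlas of $M$, and regard a family as a section of a vector bundle over $M\times\Lambda$. Passing from jets of this section to jets in the $M$ directions is a submersion, and a semialgebraic set is a finite union of submanifolds. We can therefore apply the jet and multijet transversality theorems \cite[Chapter II]{GG}. For a dense set of families, the jet at each point of $M\times\Lambda$ avoids $Z_N^1$ and the projection of $Z_N^3$, and the pair of jets at any two distinct points avoids $Z_N^2$. Every member of such a family satisfies the condition on $P$, and its map $U$ is an injective immersion.
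\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:codim}}

We use a standard criterion for infinite codimension (compare \cite{To}). Each of the three sets is defined by an initial segment of an infinite list of equations. It suffices to show that \emph{every point of the ambient space extends, to some higher jet order, so that one equation in the list fails}. To see this, decompose $Z_N^i$ into finitely many connected analytic semialgebraic submanifolds. Let $Y$ be one of them, and apply the extension property at a point of $Y$. Some later equation is then given by an analytic function which is not identically zero on the connected manifold $Y\times\R^s$ of extensions. Its zero set there has smaller dimension. Doing this for each $Y$ shows that the codimension of $Z^i_N$ eventually increases, unless the set is already empty.

For $Z^1$, write $P=P_1/(\det g)^s$ with $P_1$ a nonzero polynomial. By Hermite interpolation there is a polynomial map $\sigma$ which has the given jet at $0$ and satisfies $P_1(\sigma)\neq0$ at some other point. Then $P_1(\sigma)$ is a nonzero polynomial on $\R^n$, so $P(\sigma)$ vanishes to finite order at $0$.

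For $Z^2$ and $Z^3$, extend the given $l$-jet to a germ $\sigma$. In case (Emb), choose a germ which has finite order of contact with its tangent plane at $0$. We claim that the operators $\eta\mapsto\sum_aA_k^a\eta^a$ and $\eta\mapsto v^i\partial_i\sum_aA_k^a\eta^a$, with coefficients evaluated on $\sigma$ at $0$, have unbounded order as $k\to\infty$. In case (Riem) this follows from \eqref{eqn:principal}. In case (Emb), the Taylor series of $\nu(0,\cdot)$ is nonzero, so for the first operators it follows from \eqref{eqn:varE}, \eqref{eqn:laplace} and Lemma \ref{lem:type}(3) over the field $\R$. For the second operators, differentiate \eqref{eqn:varE} in $x$. The result is an operator of order at most one, plus an integral of the form \eqref{eqn:laplace} in which the coefficient of $t^{-2}$ in the amplitude is $\frac18(v^i\partial_{x^i}\rho)\,\nu$. This has a nonzero Taylor series, and the same lemma applies.

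By the claim, for large $k$ there is a variation $\eta$ with zero $l$-jet such that $u_k(\sigma+\epsilon\eta)(0)$ is not constant in $\epsilon$. The same is true of $v^i\partial_iu_k(\sigma+\epsilon\eta)(0)$. This gives the required extensions; for $Z^2$, the second jet is extended arbitrarily and then held fixed. \qed

\subsection{Stability in Gromov-Wasserstein Distance}

\begin{theorem}[H\"older Stability at Regular Manifolds \Loc]\label{thm:stability}
Let $\mX$ be given by a regular structure $\sigma$ on $M$. Let $\mathcal K$ be a $C^\infty$-compact set of structures on a manifold $M'$, and let $0<\gamma<1$. There is a constant $C$ such that, for all $\mY$ given by elements of $\mathcal K$ and all $p\geq1$,
\[
\Lh(\mX,\mY)\leq d_{\mathrm{GW},p}(\mX,\mY)\leq d_{\mathrm{GM},p}(\mX,\mY)\leq C\,\Lh(\mX,\mY)^\gamma .
\]
\end{theorem}

Fix a positive sequence $\epsilon_j\to0$. Call a sequence of smooth functions $f_j$, on a closed manifold or a closed ball, \emph{bounded} if it is bounded in every $C^k$. Call it \emph{small} if $\|f_j\|_{C^k}=O(\epsilon_j^\gamma)$ for every $k$ and every $\gamma<1$. Small sequences stay small under differentiation and under multiplication by bounded sequences. For each $k$ and each $\gamma\in(0,1)$, the Gagliardo-Nirenberg inequality gives $l$ and $C$ such that
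\begin{equation}\label{eqn:interpolation}
\|f\|_{C^k}\leq C\|f\|_{L^1}^\gamma\|f\|_{C^l}^{1-\gamma}.
\end{equation}
So a bounded sequence is small as soon as its $L^1$ norms are $O(\epsilon_j^\gamma)$ for every $\gamma<1$. The next lemma lets us divide by $P(\sigma)$ across its zeros.

\begin{lemma}\label{lem:division}
Let $\varphi$ be a smooth function on a closed ball which vanishes to infinite order nowhere. If $(f_j)$ is bounded and $(\varphi f_j)$ is small, then $(f_j)$ is small on every smaller concentric ball.
\end{lemma}

\begin{proof}
By compactness, there is an $s$ such that the Taylor polynomials of degree $s$ of $\varphi$ stay away from zero. Let $x$ lie in the smaller ball and let $r$ be small. Put $\varphi_r(z)=\varphi(x+rz)$, and let $\|\cdot\|$ be the supremum norm on $|z|\leq1$. The Taylor polynomial $\pi$ of degree $s$ of $\varphi_r$ satisfies $\|\pi\|\geq c_0r^s$ and $\|\varphi_r-\pi\|\leq Cr^{s+1}$. For polynomials $T$ of degree less than $l$, finite dimensionality gives $\|\pi T\|\geq c_1\|\pi\|\|T\|$. Hence $\|\varphi_rT\|\geq c_2r^s|T(0)|$ for all sufficiently small $r$, uniformly in $x$. Taking $T$ to be the Taylor polynomial of $z\mapsto f_j(x+rz)$ gives
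\[
|f_j(x)|\leq C_l\,r^{-s}\big(\|\varphi f_j\|_{C^0}+r^l\big).
\]
Put $r=\epsilon_j^{1/l}$, take $l$ as large as needed, and apply \eqref{eqn:interpolation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By \eqref{eqn:chain}, only the last inequality needs proof. Suppose that it fails. Then there are $\sigma_j\in\mathcal K$, with mm-spaces $\mY_j$ and $\epsilon_j=\Lh(\mX,\mY_j)$, such that
\begin{equation}\label{eqn:contrary}
\sup_p\,d_{\mathrm{GM},p}(\mX,\mY_j)>j\,\epsilon_j^{\gamma}.
\end{equation}
The left side is bounded, because the diameters are bounded and measure-preserving maps exist between nonatomic spaces. So $\epsilon_j\to0$, and $\epsilon_j>0$ by Theorem \ref{thm:injectivity}. Pass to a subsequence converging in $\mathcal K$. Smooth convergence implies convergence in $d_{\mathrm{GW},1}$, so the limit is at $\Lh$-distance zero from $\mX$. By Theorem \ref{thm:injectivity}, we may assume that $M'=M$ and $\sigma_j\to\sigma$ in $C^\infty$.

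\smallskip\noindent\textbf{Step 1: matching the points.} Let $\sigma$ be $N$-regular, and let $U,U_j:M\to\R^N$ be the maps of volume coefficients. Apply \eqref{eqn:interpolation} to $h_\mX(x,\cdot)-h_{\mY_j}(y,\cdot)$ on $[0,r_0]$. By \eqref{eqn:taylor}, for every $\delta\in(0,1)$ we get
\[
|U(x)-U_j(y)|\leq C_\delta\,c_{\mX,\mY_j}(x,y)^\delta\qquad\text{for all }x,y.
\]
Integrating against an optimal coupling and using Jensen's inequality shows that $y\mapsto\operatorname{dist}(U_j(y),U(M))$ has $L^1$ norm $O(\epsilon_j^\delta)$. Let $\Pi$ be the nearest point projection onto the submanifold $U(M)$. For large $j$, the maps $\phi_j=U^{-1}\circ\Pi\circ U_j$ are diffeomorphisms converging smoothly to the identity. By \eqref{eqn:interpolation}, $U_j-U\circ\phi_j$ is small. After pushing $\sigma_j$ forward by $\phi_j$, we still have $\sigma_j\to\sigma$, and now $U_j-U$ is small.

\smallskip\noindent\textbf{Step 2: matching the structures.} Work in a chart in which $P(\sigma)$ vanishes only to finite order. By Step 1, $Q(\sigma_j)-Q(\sigma)$ is small for every $Q\in\mU_{N_0}$. For $I=\rho_{\alpha\beta}$, Theorem \ref{thm:reconstruction} gives an identity $P^sI=Q$ with $Q\in\mU_{N_0}$. Therefore
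\[
P(\sigma)^s\big(I(\sigma_j)-I(\sigma)\big)=\big(Q(\sigma_j)-Q(\sigma)\big)-\big(P(\sigma_j)^s-P(\sigma)^s\big)I(\sigma_j)
\]
is small. By Lemma \ref{lem:division}, every $\rho_{\alpha\beta}(\sigma_j)-\rho_{\alpha\beta}(\sigma)$ is small on each of finitely many coordinate balls covering $M$. In particular, $g_j-g$ is small.

In case (Emb), choose the balls so that on each of them some $m$ derivatives of $\iota$ of positive order form an invertible matrix $F$. Let $F_j$ be the corresponding matrix for $\iota_j$, and put $O_j=F_jF^{-1}$. Then $O_j^TO_j-\mathrm{id}$ is small. For $\alpha\neq0$, the coordinate vector $F_j^{-1}\partial^\alpha\iota_j=(F_j^TF_j)^{-1}F_j^T\partial^\alpha\iota_j$ depends only on inner products, so $\partial^\alpha\iota_j-O_j\partial^\alpha\iota$ is small. Differentiating shows that $dO_j$ is small. We can thus replace $O_j$ on each ball by a constant orthogonal matrix. On overlapping balls these constants differ by a small sequence, because the derivatives of $\iota$ span $\R^m$. Since $M$ is connected, $\iota_j-\iota$ is small after composing $\iota_j$ with a rigid motion.

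\smallskip\noindent\textbf{Step 3: matching the measures.} In both cases the distance functions now differ by $O(\epsilon_j^\gamma)$ uniformly on $M\times M$, and the normalized volume densities differ by a small sequence. Moser's construction \cite{Mo} gives diffeomorphisms which carry the measure of $\mX$ to that of $\mY_j$ and move points by $O(\epsilon_j^\gamma)$. These maps distort every distance by $O(\epsilon_j^\gamma)$, contradicting \eqref{eqn:contrary}.
\end{proof}

\begin{remark}
The proof only needs subsequences which converge up to diffeomorphism. By Cheeger-Gromov compactness, it also applies when $\mY$ ranges over all Riemannian $n$-manifolds with given upper bounds on the diameter and on each $|\nabla^k\mathrm{Rm}|$, and a given positive lower bound on the injectivity radius.
\end{remark}

\section{Counterexamples for Manifolds and Metric Graphs}\label{sec:counterexamples}

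\subsection{Manifolds with the Same Local Distribution}

Theorem \ref{thm:injectivity} uses only small radii, and for such data some hypothesis is clearly needed: flat tori of equal dimension and volume cannot be told apart. We now show that a hypothesis is still needed when all radii are available. The construction uses three pieces which agree up to symmetry two at a time, but not all at once. It is in the spirit of the graphs of Cai, F\"urer and Immerman \cite{CFI}.

\begin{theorem}[Local Distributions Do Not Determine Homotopy Type \Glo, \Hom]\label{thm:bundles}
For every $n\geq5$ there are $n$-dimensional Riemannian manifolds $\mX$ and $\mY$, and a measure-preserving map $\phi:X\to Y$, such that $h_\mY(\phi(x),\cdot)=h_\mX(x,\cdot)$ for all $x$ and $H_1(X;\Z)\not\cong H_1(Y;\Z)$.
\end{theorem}

\begin{proof}
Let $T$ be the product of the flat three-torus $\R^4/(\Z^4+\R(1,1,1,1))$ with $n-5$ circles, and let $D$ be its diameter. Permutations of the four coordinates act on $T$ by isometric automorphisms. Consider the elements of order two
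\[
v_1=\tfrac12e_1,\qquad v_2=\tfrac12e_2,\qquad v_3=\tfrac12(e_1+e_2),\qquad v_3'=\tfrac12(e_1+e_3)=\tfrac12(e_2+e_4).
\]
The transposition $(2\,3)$ takes $(v_1,v_3)$ to $(v_1,v_3')$, and $(1\,4)$ takes $(v_2,v_3)$ to $(v_2,v_3')$.

Build a closed surface $\Sigma$ by attaching three \emph{branches} to a sphere with three holes. Branch $i$ is a flat cylinder of circumference $1$ and length $D+1$, capped by a M\"obius band $C_i$. Extend the metric smoothly to $\Sigma$. We have $\pi_1(\Sigma)=\langle a_1,a_2,a_3\mid a_1^2a_2^2a_3^2\rangle$, where $a_i$ represents the core of $C_i$. Let $X$ and $Y$ be the flat principal $T$-bundles over $\Sigma$ whose holonomies send $(a_1,a_2,a_3)$ to $(v_1,v_2,v_3)$ and $(v_1,v_2,v_3')$, respectively. Give them the local product metrics.

The fundamental group of $\Sigma\setminus C_i$ is generated by the two other $a_j$. Over $\Sigma\setminus C_i$, the two holonomies thus differ by a coordinate permutation. Hence there is an isometry between the restricted bundles which covers the identity. Composing it with a translation of $T$, we can make it send any given point to any given point of the corresponding fiber.

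Let $x\in X$ and $y\in Y$ lie over the same point $b\in\Sigma$, and let $b'\in\Sigma$. Some branch $i$ contains neither $b$ nor $b'$. In either bundle, a shortest path from a point over $b$ to a point over $b'$ has length at most $d_\Sigma(b,b')+D$. Its projection avoids $C_i$. Otherwise the projection would cross the cylinder twice, and could be shortened by at least $2(D+1)-\frac12>D$. The distances from $x$ and $y$ to the fibers over $b'$ are therefore computed over $\Sigma\setminus C_i$. It follows that the balls of radius $r$ about $x$ and $y$ meet these fibers in sets of equal volume. Integrating over $b'$ gives $h_\mX(x,r)=h_\mY(y,r)$. So we can take for $\phi$ any measurable map which covers the identity and is an isometry on each fiber.

Write $T=V/\Lambda$ and choose lifts $\tilde v_i\in V$. The group $\pi_1(X)$ consists of the pairs $(a,v)\in\pi_1(\Sigma)\times V$ such that $v$ lifts the holonomy of $a$. It is a central extension of $\pi_1(\Sigma)$ by $\Lambda$, in which the relator lifts to $\lambda=2(\tilde v_1+\tilde v_2+\tilde v_3)$. Thus
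\[
H_1(X;\Z)\cong(\Z^3\oplus\Lambda)/\langle(2,2,2,-\lambda)\rangle .
\]
This group has torsion exactly when $\lambda\in2\Lambda$, that is, when the three holonomies sum to zero in $T$. The same criterion applies to $Y$. Since $v_1+v_2+v_3=0$ and $v_1+v_2+v_3'=\frac12(e_2+e_3)\neq0$, the two homology groups differ.
\end{proof}

Injectivity also fails for some embedded manifolds. The next example uses the classical device of reversing one factor of a polynomial to produce homometric structures \cite{RS}.

\begin{example}\label{exmp:tori}
For positive $c=(c_0,c_1,c_2)$, embed a torus in $\mathbb C^3=\R^6$ by $(s,s')\mapsto(\sqrt{c_k}\,e^{i(s+ks')})_{k=0,1,2}$. Translations of the torus act by rigid motions, so the induced measure is Haar measure and all points have the same local distribution. The squared distance from $(0,0)$ to $(s,s')$ is $2p(1)-2\operatorname{Re}(e^{is}p(e^{is'}))$, where $p(z)=\sum c_kz^k$. Its law depends only on the restriction of $|p|$ to the unit circle. This restriction is the same for
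\[
(1+2z)(1+3z)=1+5z+6z^2\qquad\text{and}\qquad(2+z)(1+3z)=2+7z+3z^2 .
\]
The two tori therefore satisfy $\Lh=0$. They are not congruent, since the eigenvalues of the covariance matrix are the numbers $c_k/2$.
\end{example}

\subsection{Metric Graphs with the Same Global Distribution}

A metric graph carries its path distance and normalized length measure. Its local distance distribution determines its homotopy type, and it was conjectured that the global distribution does too \cite[Section 4.1]{MN}.

\begin{theorem}[Global Distributions Do Not Determine the Homotopy Type of a Graph \Hom]\label{thm:graphs}
There are metric graphs $\mathcal G$ and $\mathcal G'$ with $H_{\mathcal G}=H_{\mathcal G'}$ whose first Betti numbers are $5$ and $6$.
\end{theorem}

\begin{proof}
To a Young diagram, with cells $(i,j)$ indexed from zero, associate the bipartite graph with a vertex for each row and each column, and an edge of length one for each cell. Two rows are at distance $2$, as are two columns. A row and a column are at distance $1$ or $3$.

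For two distinct cells $(i,j)$ and $(i',j')$, let $s,s'\in[0,1]$ be suitably oriented coordinates on the two edges. The distance between the corresponding points is
\begin{enumerate}
\item $s+s'$, if the cells share a row or a column;
\item $1+\min(s+s',2-s-s')$, if they do not, and both $(i,j')$ and $(i',j)$ are cells;
\item $1+s+s'$, if they do not, and exactly one of $(i,j')$ and $(i',j)$ is a cell.
\end{enumerate}
There is no other case, because $(i,j')$ is a cell whenever $i<i'$. Within one edge the distance is $|s-s'|$. Summing over cells, there are $\sum(i+j)$ unordered pairs of the first kind. There are $2\sum ij$ of the second kind, two for each rectangle. So the global distribution depends only on the number of cells, $\sum(i+j)$ and $\sum ij$. Now compare the following diagrams.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Row lengths & Cells & $\sum(i+j)$ & $\sum ij$ & Vertices & Betti number\\
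\midrule
$(8,6,1,1,1,1)$ & $18$ & $20+43$ & $15$ & $6+8$ & $5$\\
$(9,5,2,2)$ & $18$ & $15+48$ & $10+2+3$ & $4+9$ & $6$\\
\bottomrule
\end{tabular}
\end{center}
The three numbers agree. Scaling both graphs by $1/18$ gives examples of total length one, the normalization used in \cite{MN}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Table \ref{tab:summary} collects our results. For manifolds, the local distance distribution is a complete and stable invariant outside a set of infinite codimension. Inside that set it can fail to detect even the first homology group.

\begin{table}[h]
\centering
\caption{Answers obtained for the inverse problems.}\label{tab:summary}
\begin{tabular}{lllll}
\toprule
Class of spaces & Distribution & Problem & Answer & Reference\\
\midrule
Generic Riemannian manifolds & local & \Glo, \Loc, \Hom & yes & Thms \ref{thm:injectivity}--\ref{thm:stability}\\
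Generic submanifolds of $\R^m$ & local & \Glo, \Loc, \Hom & yes & Thms \ref{thm:injectivity}--\ref{thm:stability}\\
All Riemannian manifolds, $n\geq5$ & local or global & \Glo, \Hom & no & Thm \ref{thm:bundles}\\
All surfaces in $\R^6$ & local or global & \Glo & no & Exmp \ref{exmp:tori}\\
Metric graphs & global & \Hom & no & Thm \ref{thm:graphs}\\
\bottomrule
\end{tabular}
\end{table}

A structure with a nontrivial symmetry is never regular. Our results therefore do not address the conjecture of Gray and Vanhecke \cite{GV} that Euclidean volumes of small balls force flatness. Nor do they address the question in \cite{MN} of whether the global distribution determines the round sphere without curvature assumptions. The proof of Theorem \ref{thm:reconstruction} gives no bound on $N_0$, and our Riemannian counterexamples start in dimension five. This leaves two natural questions.

\begin{question}
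How many volume coefficients are needed to determine a generic metric in dimension $n$? Do $O(n^2)$ suffice?
\end{question}

\begin{question}
Is every closed Riemannian surface determined up to isometry by its local distance distribution?
\end{question}

\end{document}
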